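\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\kA}{\mathbf{k}\vec{\mathbb{A}}}
\newcommand{\vc}{\vec c}
\newcommand{\vs}{\vec s}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}
\newcommand{\vz}{\vec z}
\newcommand{\ve}{\vec e}
\newcommand{\vl}{\vec\ell}
\newcommand{\vd}{\vec\delta}
\newcommand{\vw}{\vec\omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\sCM}{\underline{\mathsf{CM}}}
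\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[An elementary approach to Brieskorn-Pham singularities]{An elementary approach to ladders and tilting objects for Brieskorn-Pham singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16G50, 16E35, 18G80}
\keywords{Brieskorn-Pham singularity, Cohen-Macaulay module, ladder, tilting object, replicated algebra}

\begin{abstract}
We give short proofs of Weng's theorems on the graded singularity category of a Brieskorn-Pham singularity. The reduction and insertion functors reindex a periodic sequence of modules, and the ladder follows from one exact sequence expressing the identity $\{\min(a,m),\max(a,m)\}=\{a,m\}$.

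The extended tilting $n$-cuboids are, up to shift, tensor products of tilting complexes over quivers of type $\mathbb A$. This gives their endomorphism algebras at once, and the same computation gives the Happel-Seidel symmetry. No induction on the weights is used, and the ground field is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and integers $p_1,\dots,p_n\ge2$. The associated \emph{Brieskorn-Pham} (\emph{BP}) \emph{singularity} is the ring
$$R:=\kk[X_1,\dots,X_n]/(X_1^{p_1}+\dots+X_n^{p_n}).$$
It is graded by the abelian group $\LL:=\langle\vx_1,\dots,\vx_n,\vc\mid p_i\vx_i=\vc\,\rangle$, with $\deg X_i=\vx_i$. Its stable category $\sCM^{\LL}R$ of graded Cohen-Macaulay modules appears in mirror symmetry \cite{FU}, in higher-dimensional Auslander-Reiten theory \cite{HIMO} and, for $n=3$, in the theory of weighted projective lines \cite{KLM}.

A recollement \cite{BBD} glues a triangulated category from two others, and a ladder \cite{BGS} is a chain of overlapping recollements. For $n=3$, Chen \cite{C} decomposed $\sCM^{\LL}R$ by a recollement which lowers one weight, and Ruan \cite{Ru} prolonged it to a ladder. Weng \cite{W} obtained such a ladder for every $n$, and applied it to tilting theory.

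The purpose of this paper is to prove the three main theorems of \cite{W} by short direct arguments. The first concerns the reduction functors $\phi_{j,k}$ and the insertion functors $\psi_{j,k}$, which are defined in (\ref{functors}) below.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{A}
For $j=1,2$, let $(R^j,\LL_j)$ be the BP singularity with weights $p_1,\dots,p_{n-1},p_{j,n}$, where $p_{1,n}+p_{2,n}=p_n+1$, and put $q:=p_{1,n}$. Then
\begin{equation}\label{ladder}
\begin{array}{ccccc}
&\vdots&&\vdots&\\
&\xleftarrow{\ \phi_{1,q-1}\ }&&\xleftarrow{\ \psi_{2,-1}\ }&\\
\sCM^{\LL_1}R^1&\xrightarrow{\ \psi_{1,q-1}\ }&\sCM^{\LL}R&\xrightarrow{\ \ \phi_{2,0}\ \ }&\sCM^{\LL_2}R^2\\
&\xleftarrow{\ \ \phi_{1,q}\ \ }&&\xleftarrow{\ \ \psi_{2,0}\ \ }&\\
&\xrightarrow{\ \ \psi_{1,q}\ \ }&&\xrightarrow{\ \ \phi_{2,1}\ \ }&\\
&\vdots&&\vdots&
\end{array}
\end{equation}
is an infinite ladder, and its period is $p_n$.
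\end{theorem}

The proof in \cite{W}, like that in \cite{C}, computes the functors on projective modules and on modules of finite length, and then appeals to a generation theorem. We regard a graded module as a periodic sequence $(M^a)_{a\in\Z}$. The functors then become precomposition with monotone maps $\Z\to\Z$, and the gluing sequence of every $M$ can be written down directly (Lemma \ref{minmax}). We also check that no smaller period occurs.

These sequences are graded forms of Lenzing's $p$-cycles \cite{Le}, which were used in \cite{Ru}, and of matrix factorizations with several factors. For ungraded factorizations, Sun and Zhang \cite[Theorem 5.3]{SZ} constructed recollements by composing one-step face and degeneracy functors; see also the semiorthogonal decomposition of Lehmann and Sibilla \cite{LS}. Periodic monotone maps and their adjunctions are familiar from the paracyclic category, see \cite{DKSS}. The new ingredient here is Lemma \ref{minmax}.

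For the second theorem, put $\vs:=\sum_i\vx_i$ and $\vd:=\sum_i(p_i-2)\vx_i$. If $0\le\vx=\sum_i\lambda_i\vx_i\le\vd$ is in normal form, put $\sigma(\vx):=\sum_i\lambda_i$. If $\vs\le\vl=\sum_i\ell_i\vx_i\le\vs+\vd$, put
$$E^{\vl}:=R/(X_1^{\ell_1},\dots,X_n^{\ell_n})\quad\text{and}\quad U^{\vl}:=\rho(E^{\vl}),$$
where $\rho:\md^{\LL}R\to\sCM^{\LL}R$ is the stabilization functor. We write $\kA_m$ for the path algebra of the linear quiver with $m$ vertices, and $\kA_m(r)$ for its quotient by the paths of length $r$.

\begin{theorem}[{\cite[Theorem 1.2]{W}}]\label{B}
Let $I\subset\{1,\dots,n\}$ and $\vd_I:=\sum_{i\in I}(p_i-2)\vx_i$. The extended tilting $n$-cuboid
$$V_I:=\bigoplus_{\vs\le\vl\le\vs+\vd_I}\ \bigoplus_{0\le\vx\le\vd-\vd_I}U^{\vl}(\vx)[-\sigma(\vx)]$$
is a tilting object of $\sCM^{\LL}R$, and
$$\underline{\End}(V_I)^{\op}\simeq\bigotimes_{i\in I}\kA_{p_i-1}\otimes\bigotimes_{i\notin I}\kA_{p_i-1}(2).$$
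In a suitable order, the displayed summands form a full strong exceptional sequence.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{W}}]\label{C}
Let $1\le t\le n$, and let $\Gamma^t$ be the $(p_t-2)$-replicated algebra of $\bigotimes_{i\ne t}\kA_{p_i-1}$. Then $\sCM^{\LL}R\simeq\Db(\md\,\Gamma^t)$. For $n=2$ and $m:=(p_1-1)(p_2-1)$, the algebras $\kA_m(p_1)$ and $\kA_m(p_2)$ are therefore derived equivalent.
\end{theorem}

In \cite{W} these two theorems are proved by induction on the weights, gluing tilting objects along the ladder. We observe instead that, up to shift, $V_I$ is a tensor product of $n$ complexes, each involving a single variable and all supported in the cuboid $[0,\vd]$. It then suffices to know that the modules supported in this cuboid have derived category $\sCM^{\LL}R$ (Theorem \ref{cuboid}).

That equivalence is known, by Kussin-Lenzing-Meltzer \cite{KLM} for $n=3$, and by Futaki-Ueda \cite{FU} and Herschend-Iyama-Minamoto-Oppermann \cite{HIMO} in general. Since it carries the real content of Theorem \ref{B}, we prove it in full. Our proof keeps Orlov's degree argument \cite{O}, on which \cite{FU,HIMO} also rely, and it keeps \cite[Lemma 4.2]{FU}. It needs no semiorthogonal decomposition, no explicit resolution of $\kk$ over $R$, no formality argument, and no generation theorem for isolated singularities. Tensor products of tilting complexes go back to Rickard \cite{R2}, and the complex used for Theorem \ref{C} is Ladkani's \cite{La}.

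Beyond basic homological algebra, the proofs of the three theorems use only Buchweitz's Theorem \ref{buch} and, for Theorem \ref{C}, Rickard's Morita theorem. No result of \cite{W} is used.

Section \ref{s2} fixes notation, and Section \ref{s3} proves Theorem \ref{A}. Section \ref{s4} treats the modules supported in the cuboid. Theorems \ref{B} and \ref{C} are deduced in Sections \ref{s5} and \ref{s6}, and Section \ref{s7} illustrates the constructions.

\section{Preliminaries on ladders and Brieskorn-Pham singularities}\label{s2}

Modules are finitely generated left modules, morphisms of graded modules have degree zero, and $D:=\Hom_\kk(-,\kk)$. Subcategories and images of functors are full and closed under isomorphisms.

\subsection{Recollements and ladders}

A \emph{recollement} $(\cT_1,\cT,\cT_2)$ is given by triangle functors $\cT_1\xrightarrow{i_*}\cT\xrightarrow{j^*}\cT_2$ with the following properties:
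\begin{itemize}
\item[(R1)] there are adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$;
\item[(R2)] the functors $i_*$, $j_!$ and $j_*$ are fully faithful;
\item[(R3)] $\im i_*=\Ker j^*$.
\end{itemize}
Two recollements are \emph{equivalent} if they have the same triple $(\im j_!,\Ker j^*,\im j_*)$.

A diagram such as (\ref{ladder}) is a \emph{ladder} if each three consecutive rows make up a recollement. These recollements are alternately of the forms $(\cT_1,\cT,\cT_2)$ and $(\cT_2,\cT,\cT_1)$. As in the proof of \cite[Theorem 3.5]{W}, we count periods among those of one form. Thus, numbering these consecutively by $k\in\Z$, the \emph{period} is the least $N>0$ such that the $k$-th and the $(k+N)$-th are always equivalent.

\subsection{Brieskorn-Pham singularities}

An element of $\LL$ has a unique \emph{normal form} $\sum_i\lambda_i\vx_i+\lambda\vc$ with $0\le\lambda_i<p_i$ and $\lambda\in\Z$. It lies in the monoid $\LL_+$ generated by the $\vx_i$ exactly when $\lambda\ge0$. We write $\vx\le\vy$ for $\vy-\vx\in\LL_+$. Uniqueness of normal forms gives
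$$B:=[0,\vd]=\Big\{\sum_i\lambda_i\vx_i\ \Big|\ 0\le\lambda_i\le p_i-2\Big\}.$$
The degree shift is $M(\vy)_{\vx}=M_{\vx+\vy}$, and the \emph{support} of $M$ is $\{\vx\mid M_{\vx}\ne0\}$. Put
$$\vw:=\vc-\vs,\qquad S:=\kk[X_1,\dots,X_{n-1}],\qquad g:=X_1^{p_1}+\dots+X_{n-1}^{p_{n-1}}.$$
Then $R=S[X_n]/(X_n^{p_n}+g)$ is free over $S$ with basis $1,X_n,\dots,X_n^{p_n-1}$.

\subsection{Cohen-Macaulay modules}

We call $M\in\md^{\LL}R$ \emph{Cohen-Macaulay} if $\Ext^i_R(M,R(\vy))=0$ for all $i>0$ and $\vy\in\LL$. The next facts are standard.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] A module is Cohen-Macaulay if and only if it is projective over $S$.
\item[(b)] If $\vy\neq\vw$, then $\Ext^i_R(\kk,R(\vy))=0$ for all $i\ge 0$.
\end{itemize}
\end{lemma}

\begin{proof}
The functional taking the coefficient of $X_n^{p_n-1}$ freely generates the $R$-module $\Hom_S(R,S)$. Hence
$$\Ext^i_R\big(M,R(\vz+(p_n-1)\vx_n)\big)\simeq\Ext^i_S(M,S(\vz))\qquad(\vz\in\LL).$$
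This gives (a), as $S$ has finite global dimension. For $M=\kk$, the Koszul complex shows that the right side vanishes unless $\vz=-\vx_1-\dots-\vx_{n-1}$. This gives (b).
\end{proof}

The ring $R$ is Gorenstein of dimension $n-1$. The Cohen-Macaulay modules form a Frobenius category $\CM^{\LL}R$, whose stable category $\sCM^{\LL}R$ is triangulated \cite{Ha}. Let $\Dsg^{\LL}(R)$ be the quotient of $\Db(\md^{\LL}R)$ by the perfect complexes. We use the graded form of Buchweitz's theorem.

\begin{theorem}[{\cite[Theorem 4.4.1 and Section 6.3]{Bu}}]\label{buch}
\begin{itemize}
\item[(a)] The inclusion of $\CM^{\LL}R$ in $\Db(\md^{\LL}R)$ induces a triangle equivalence $\sCM^{\LL}R\simeq\Dsg^{\LL}(R)$.
\item[(b)] For $M,N\in\md^{\LL}R$ and $i>\dim R$, the canonical map
$$\Ext^i_R(M,N)\to\Hom_{\Dsg^{\LL}(R)}(M,N[i])$$
is bijective.
\end{itemize}
\end{theorem}

We identify the two categories in (a). Then $\rho$ is the quotient functor, and it kills the modules of finite projective dimension.

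\section{The ladder}\label{s3}

Throughout this section we write $p:=p_n$.

\subsection{Modules as cycles}\label{cycles}

Let $\LL'$ be the subgroup of $\LL$ generated by $\vx_1,\dots,\vx_{n-1},\vc$. Neither $\LL'$ nor $S$ nor $g$ depends on the last weight. An \emph{$r$-cycle} is a sequence
$$\cdots\to M^{a}\to M^{a+1}\to\cdots\qquad(a\in\Z)$$
in $\md^{\LL'}S$ with two properties. First, $M^{a+r}=M^a(\vc)$, and likewise for the arrows. Second, each composite $M^a\to M^{a+r}$ is multiplication by $-g$. We call the composites $M^a\to M^b$ $(a\le b)$ \emph{structure maps}. A morphism of $r$-cycles is a morphism $f$ of sequences with $f^{a+r}=f^a(\vc)$. Let $\cC_r$ be the resulting abelian category.

The cosets of $\LL'$ in $\LL$ are represented by $a\vx_n$ with $0\le a<p$. Hence $\md^{\LL}R$ is identified with $\cC_p$ by setting
$$M^a:=\bigoplus_{\vy\in\LL'}M_{\vy+a\vx_n},$$
with arrows given by $X_n$. We have $M(\vx_n)^a=M^{a+1}$. By Lemma \ref{basic}(a), $M$ is Cohen-Macaulay exactly when all $M^a$ are projective. In the same way $\md^{\LL_j}R^j=\cC_{p_{j,n}}$.

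Call a non-decreasing map $u:\Z\to\Z$ \emph{$(r,r')$-periodic} if $u(a+r)=u(a)+r'$ for all $a$. It defines an exact functor
$$u^*:\cC_{r'}\to\cC_r,\qquad(u^*M)^a:=M^{u(a)},$$
whose arrows are structure maps of $M$. This functor preserves Cohen-Macaulay modules, and $(uv)^*=v^*u^*$. If $u\le u'$ pointwise, then the structure maps give a natural transformation $u^*\to u'^*$.

\begin{lemma}\label{reindex}
Let $u$ be $(r,r')$-periodic.
\begin{itemize}
\item[(a)] If $v$ is $(r',r)$-periodic and $v(a)\le b\Leftrightarrow a\le u(b)$, then $(u^*,v^*)$ is an adjoint pair.
\item[(b)] If $u$ is constant on $r$ consecutive integers, then $u^*$ sends Cohen-Macaulay modules to projective modules.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The inequalities $\id\le uv$ and $vu\le\id$ give transformations $\id\to v^*u^*$ and $u^*v^*\to\id$. Each triangle identity holds because its composite is a structure map from a term to itself.

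(b) Suppose that $u=b$ on $[k,k+r-1]$. Then $u^*M$ has $r$ consecutive terms $M^b$, joined by identities. So it is a degree shift of $S[X_n]/(X_n^r+g)\otimes_SM^b$, which is projective when $M^b$ is.
\end{proof}

\subsection{Reduction and insertion}

For $j=1,2$, put $r_j:=p_{j,n}$ and $d_j:=p-r_j$. The hypothesis $r_1+r_2=p+1$ gives
$$d_1+d_2=p-1,\qquad d_1=p-q,\qquad d_2=q-1.$$
For $k\in\Z$, define an $(r_j,p)$-periodic map $u_{j,k}$ and a $(p,r_j)$-periodic map $v_{j,k}$ by
\begin{align*}
u_{j,k}(b)&:=b+d_j&&(k\le b<k+r_j),\\
v_{j,k}(a)&:=\max(a-d_j,k)&&(k\le a<k+p).
\end{align*}
The \emph{reduction} and \emph{insertion} functors are
\begin{equation}\label{functors}
\phi_{j,k}:=u_{j,k}^*:\md^{\LL}R\to\md^{\LL_j}R^j,\qquad\psi_{j,k}:=v_{j,k}^*:\md^{\LL_j}R^j\to\md^{\LL}R.
\end{equation}

These are the functors of \cite[Section 3.1]{W}. Indeed, let $\vx_{j,n}\in\LL_j$ be the degree of $X_n$. For $\vy\in\LL'$, $0\le b<r_j$ and $0\le a<p$, we have
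$$\phi_{j,0}(M)_{\vy+b\vx_{j,n}}=M_{\vy+(b+d_j)\vx_n},\qquad\psi_{j,0}(N)_{\vy+a\vx_n}=N_{\vy+\max(a-d_j,0)\vx_{j,n}}.$$
Moreover $\phi_{j,k}=(-k\vx_{j,n})\phi_{j,0}(k\vx_n)$ and $\psi_{j,k}=(-k\vx_n)\psi_{j,0}(k\vx_{j,n})$.

The map $v_{j,k}$ is surjective. It collapses the interval $[k,k+d_j]$ and each of its translates by $p\Z$, and its other fibres are single points. From the formulas,
\begin{equation}\label{fibre}
u_{j,k}(b)=\max v_{j,k}^{-1}(b)\quad\text{and}\quad u_{j,k+1}(b)=\min v_{j,k}^{-1}(b).
\end{equation}

\begin{lemma}\label{adj}
The functors $\phi_{j,k}$ and $\psi_{j,k}$ preserve projective modules and induce triangle functors between the stable categories. There $(\phi_{j,k},\psi_{j,k},\phi_{j,k+1})$ is an adjoint triple, $\psi_{j,k}$ is fully faithful, and $\im\psi_{j,k+p}=\im\psi_{j,k}$.
\end{lemma}

\begin{proof}
By (\ref{fibre}), we have $v_{j,k}(a)\le b\Leftrightarrow a\le u_{j,k}(b)$ and $u_{j,k+1}(b)\le a\Leftrightarrow b\le v_{j,k}(a)$. So Lemma \ref{reindex}(a) gives the adjoint triple on modules. Each functor has an exact right adjoint and thus preserves projectives. Being exact and preserving Cohen-Macaulay modules, it induces a triangle functor \cite[Chapter I, Lemma 2.8]{Ha}.

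The units and counits pass to the stable categories. Since $v_{j,k}u_{j,k}=\id$, the counit $\phi_{j,k}\psi_{j,k}\to\id$ is the identity, so $\psi_{j,k}$ is fully faithful. Finally $v_{j,k+p}=v_{j,k}+d_j$, so $\psi_{j,k+p}$ is a degree shift followed by $\psi_{j,k}$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

The following sequence is the key point.

\begin{lemma}\label{minmax}
Let $\{j,j'\}=\{1,2\}$, $k\in\Z$ and $m:=k+d_j$. For each $M\in\CM^{\LL}R$, there is an exact sequence
$$0\to\psi_{j',m}\phi_{j',m+1}M\to M\oplus P\to\psi_{j,k}\phi_{j,k}M\to0$$
with $P$ projective.
\end{lemma}

\begin{proof}
Define $(p,p)$-periodic maps by
$$\alpha(a):=\min(a,m),\qquad\beta(a):=\max(a,m),\qquad\gamma(a):=m\qquad(k\le a<k+p).$$
The map $v_{j,k}$ collapses $[k,m]$. The map $v_{j',m}$ collapses $[m,m+d_{j'}]=[m,k+p-1]$. So (\ref{fibre}) gives $\beta=u_{j,k}v_{j,k}$ and $\alpha=u_{j',m+1}v_{j',m}$. Thus the outer terms of the required sequence are $\alpha^*M$ and $\beta^*M$. By Lemma \ref{reindex}(b), $P:=\gamma^*M$ is projective.

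Both $\id$ and $\gamma$ lie between $\alpha$ and $\beta$. The structure maps, with one sign changed, therefore give a complex $\alpha^*M\to M\oplus P\to\beta^*M$. In position $a\in[k,k+p-1]$ it reads
$$0\to M^{\min(a,m)}\to M^a\oplus M^m\to M^{\max(a,m)}\to0.$$
As $\{\min(a,m),\max(a,m)\}=\{a,m\}$, the first map is the identity into one summand, and the second is $\pm\id$ on the other summand. Hence the complex is split exact in every position.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Conditions (R1) and (R2) hold for any three consecutive rows by Lemma \ref{adj}.

\emph{Step $1$}: Condition (R3). In the notation of Lemma \ref{minmax}, we claim that
\begin{equation}\label{kerim}
\Ker\phi_{j,k}=\im\psi_{j',m}\quad\text{in }\sCM^{\LL}R.
\end{equation}
The map $u_{j,k}$ sends $[k,k+r_j-1]$ onto $[m,k+p-1]$, where $v_{j',m}$ is constant. By Lemma \ref{reindex}(b), the functor $\phi_{j,k}\psi_{j',m}=(v_{j',m}u_{j,k})^*$ is zero on the stable category.

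Conversely, suppose that $\phi_{j,k}M$ is projective. Then so is $\psi_{j,k}\phi_{j,k}M$, and the sequence of Lemma \ref{minmax} splits. Hence $M\simeq\psi_{j',m}\phi_{j',m+1}M$ in $\sCM^{\LL}R$. This proves (\ref{kerim}).

Taking $j=2$ and $j=1$, we obtain
$$\Ker\phi_{2,k}=\im\psi_{1,k+q-1}\quad\text{and}\quad\Ker\phi_{1,k+q}=\im\psi_{2,k+p}=\im\psi_{2,k}.$$
These equalities are (R3) for all the rows of (\ref{ladder}).

\emph{Step $2$}: The period. The recollement with $j^*=\phi_{j,k}$ has the triple
$$(\im\psi_{j,k-1},\ \im\psi_{j',k+d_j},\ \im\psi_{j,k}),$$
which depends only on $k$ modulo $p$ by Lemma \ref{adj}.

Conversely, $\phi_{j,k}$ commutes with $\rho$, being exact and preserving projectives. It sends the simple module $\kk(-a\vx_n)$ to a simple module if $a\in[k+d_j,k+p-1]+p\Z$, and to zero otherwise. Simple $R^j$-modules are nonzero in the singularity category, because $R^j$ is singular at the origin. So $\Ker\phi_{j,k}$ determines the image of $[k+d_j,k+p-1]$ in $\Z/p\Z$. This image is an arc with $r_j$ elements, and $0<r_j<p$, so it determines $k$ modulo $p$.
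\end{proof}

\section{Modules supported in the cuboid}\label{s4}

Put $\Lambda_i:=\kA_{p_i-1}$ and $\Lambda:=\Lambda_1\otimes\dots\otimes\Lambda_n$. We view $\Lambda_i$-modules as $\Z$-graded $\kk[X_i]$-modules supported in $[0,p_i-2]$. A $\Lambda$-module is then a $B$-graded vector space with commuting operators $X_i$ of degree $\vx_i$. Each $X_i^{p_i}$ acts as zero, so the relation of $R$ holds automatically. Thus $\md\,\Lambda$ is the subcategory of $\md^{\LL}R$ consisting of the modules supported in $B$. The inclusion is exact and induces
$$F:\Db(\md\,\Lambda)\to\Db(\md^{\LL}R)\to\Dsg^{\LL}(R)=\sCM^{\LL}R.$$

\begin{theorem}[cf.\ \cite{KLM,FU,HIMO}]\label{cuboid}
The functor $F$ is a triangle equivalence.
\end{theorem}

We begin with generation.

\begin{lemma}\label{gen}
If a triangulated subcategory $\cT$ of $\Dsg^{\LL}(R)$ contains $\kk(\vy)$ for all $\vy\in\LL$, then $\cT=\Dsg^{\LL}(R)$.
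\end{lemma}

\begin{proof}
We show by induction on $n$ that $\cT$ contains every module $M$. For $n=1$, all modules have finite length.

Let $n\ge2$. Then $X_n$ is a non-zero-divisor on $R$, so $R':=R/(X_n)=S/(g)$ has finite projective dimension over $R$. Restriction along $R\to R'$ thus induces a triangle functor $\Dsg^{\LL'}(R')\to\Dsg^{\LL}(R)$. Since $(R',\LL')$ is a BP singularity with $n-1$ weights, this functor takes values in $\cT$ by induction. A module killed by $X_n$ is a finite sum of degree shifts of $\LL'$-graded $R'$-modules, and so it lies in $\cT$. By filtration, $\cT$ contains every module killed by a power of $X_n$.

Consider the multiplication map $R\otimes_SM^0\to M$. Its source has finite projective dimension, since $S$ is regular and $R$ is free over $S$. In position $a\in[0,p_n-1]$, it is the structure map $M^0\to M^a$. Its kernel and cokernel are therefore killed by $g=-X_n^{p_n}$. They lie in $\cT$, and hence so does $M$.
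\end{proof}

\begin{proof}[Proof of Theorem \ref{cuboid}]
We use the following remark twice. Let $Y\subset\LL$ satisfy $Y+\LL_+\subset Y$. Then a module supported in $Y$ has a resolution by finite sums of modules $R(-\vy)$ with $\vy\in Y$. Indeed, it is a quotient of such a sum, and the kernel is again supported in $Y$.

\emph{Step $1$}: We have $\Ext^i_R(\Lambda,N)=0$ for $N\in\md\,\Lambda$ and $i>0$.

The set $Y:=\LL_+\setminus[0,\vd]$ satisfies $Y+\LL_+\subset Y$. For $\vx\in B$, let $K$ be the submodule of $R(-\vx)$ formed by the components with degree in $Y$. The quotient $R(-\vx)/K$ is supported in $B$ and represents the functor $N\mapsto N_{\vx}$ on $\md\,\Lambda$. So it is the indecomposable projective $\Lambda$-module at $\vx$.

For $\vy\in Y$ we have $\Hom_R(R(-\vy),N)=N_{\vy}=0$. By the remark, $\Ext^i_R(K,N)=0$ for all $i\ge0$. Hence $\Ext^i_R(R(-\vx)/K,N)=0$ for $i>0$.

\emph{Step $2$}: For $M,N\in\md\,\Lambda$ and $i\in\Z$, the canonical map
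$$\Hom_{\Db(\md^{\LL}R)}(M,N[i])\to\Hom_{\Dsg^{\LL}(R)}(M,N[i])$$
is bijective.

If $\vx=\sum_l\lambda_l\vx_l\in B$, then $\vx-\vw$ has normal form $\sum_l(\lambda_l+1)\vx_l-\vc$, so $\vx-\vw\notin\LL_+$. By Lemma \ref{basic}(b), we get $\Ext^*_R(\kk(-\vx),R(-\vy))=0$ for all $\vy\in\LL_+$. The composition factors of $M$ are among these $\kk(-\vx)$, so $\Ext^*_R(M,R(-\vy))=0$ as well.

Resolve $N$ as in the remark, with $Y=\LL_+$, and let $\Omega^mN$ be the $m$-th syzygy. The cone of the connecting morphism $N\to\Omega^mN[m]$ is a bounded complex of sums of modules $R(-\vy)$ with $\vy\in\LL_+$. So this morphism induces a bijection on $\Hom(M,-[i])$, both in $\Db(\md^{\LL}R)$ and in $\Dsg^{\LL}(R)$. We may therefore replace $N[i]$ by $\Omega^mN[m+i]$. For $m+i>\dim R$, Theorem \ref{buch}(b) applies.

\emph{Step $3$}: The functor $F$ is an equivalence.

By Steps 1 and 2, $F$ is bijective on $\Hom(\Lambda,\Lambda[i])$ for all $i$. As $\Lambda$ has finite global dimension, it generates $\Db(\md\,\Lambda)$. Hence $F$ is fully faithful, and $\cT:=\im F$ is a triangulated subcategory containing $\kk(-\vx)$ for all $\vx\in B$.

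We conclude as in \cite[Lemma 4.2]{FU}. Since $R$ is free over $\kk[X_l\mid l\ne i]$, the module $R/(X_l\mid l\ne i)=\kk[X_i]/(X_i^{p_i})$ has a finite Koszul resolution. Its composition factors are $\kk(-a\vx_i)$ with $0\le a<p_i$. Consequently, if $p_i-1$ consecutive terms of a sequence $(\kk(\vy+a\vx_i))_{a\in\Z}$ lie in $\cT$, then so do the two adjacent terms, and hence all terms. Starting from the cuboid and applying this for $i=1,\dots,n$ in turn, we find that $\cT$ contains every $\kk(\vy)$. By Lemma \ref{gen}, $F$ is dense.
\end{proof}

\section{The extended tilting cuboids as tensor products}\label{s5}

An object $T$ of a triangulated category is \emph{tilting} if $\Hom(T,T[m])=0$ for $m\ne0$ and $T$ generates the category as a thick subcategory.

\subsection{Tensor products}

Let $A$ and $A'$ be tensor products of algebras $\kA_r$. We represent objects of their derived categories by bounded complexes of projectives. The Hom complex between tensor products is the tensor product of the Hom complexes, so
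\begin{equation}\label{kunneth}
\Hom(X\otimes X',(Y\otimes Y')[m])=\bigoplus_{a+b=m}\Hom(X,Y[a])\otimes\Hom(X',Y'[b]).
\end{equation}
Morphisms of degree zero compose factor by factor.

If $T$ generates $\Db(\md\,A)$, then the thick subcategory generated by $T\otimes X'$ contains $X\otimes X'$ for every $X$. The same holds in the second factor, and $A\otimes A'$ is a generator. Hence a tensor product of tilting objects is tilting, and its endomorphism algebra is the tensor product of the endomorphism algebras, as in \cite[Theorem 2.1]{R2}.

\subsection{One variable}

In $\Db(\md\,\Lambda_i)$, consider the objects
$$J_\ell:=\kk[X_i]/(X_i^\ell)\quad(1\le\ell\le p_i-1),\qquad Z_a:=\kk(-a)[a]\quad(0\le a\le p_i-2).$$

\begin{lemma}\label{one}
The spaces $\Hom(J_\ell,J_{\ell'}[m])$ and $\Hom(Z_a,Z_b[m])$ vanish for $m\ne0$. For $m=0$, they equal $\kk$ if $\ell\ge\ell'$, respectively $b\in\{a,a+1\}$, and they vanish otherwise. The objects $\bigoplus_\ell J_\ell$ and $\bigoplus_aZ_a$ are tilting, with endomorphism algebras $\kA_{p_i-1}$ and $\kA_{p_i-1}(2)$ respectively.
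\end{lemma}

\begin{proof}
The $J_\ell$ are the indecomposable injective $\Lambda_i$-modules, and the morphisms between them are the multiples of the quotient maps. The $\kk(-a)$ are the simple modules. The space $\Ext^m_{\Lambda_i}(\kk(-a),\kk(-b))$ is $\kk$ for $(m,b)=(0,a)$ or $(1,a+1)$, and is zero otherwise. Both the injective modules and the simple modules generate $\Db(\md\,\Lambda_i)$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}
Let $T_i:=\bigoplus_\ell J_\ell$ for $i\in I$, and $T_i:=\bigoplus_aZ_a$ for $i\notin I$. By Lemma \ref{one}, $T:=T_1\otimes\dots\otimes T_n$ is tilting in $\Db(\md\,\Lambda)$. Its endomorphism algebra is the algebra in the statement, which is isomorphic to its opposite.

Put $\ve:=\vd-\vd_I$. Consider the summand of $T$ with factors $J_{\ell_i}$ for $i\in I$ and $Z_{a_i}$ for $i\notin I$. Set $\ell_i:=1$ for $i\notin I$, and $\vx:=\ve-\sum_{i\notin I}a_i\vx_i$. Since $E^{\vl}=\bigotimes_i\kk[X_i]/(X_i^{\ell_i})$, this summand is
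$$E^{\vl}(\vx-\ve)[\sigma(\ve)-\sigma(\vx)].$$
Here $(\vl,\vx)$ runs through the index set of $V_I$. Therefore
$$V_I\simeq F(T)(\ve)[-\sigma(\ve)],$$
and the first two assertions follow from Theorem \ref{cuboid}.

By (\ref{kunneth}) and Lemma \ref{one}, each summand has endomorphism algebra $\kk$. Moreover, a nonzero morphism from the summand $(\vl,\vx)$ to the summand $(\vl',\vx')$ forces $\vl\ge\vl'$ and $\vx\ge\vx'$. So any ordering in which $\sigma(\vl-\vs+\vx)$ is non-increasing gives a full strong exceptional sequence.
\end{proof}

\section{Replicated algebras and Happel-Seidel symmetry}\label{s6}

The \emph{$m$-replicated algebra} $A^{(m)}$ of a finite dimensional algebra $A$ consists of the square matrices of size $m+1$ with entries from $A$ on the diagonal, entries from $DA$ just below it, and zeros elsewhere. The product of two entries from $DA$ is zero. Reflection in the antidiagonal gives $(A^{(m)})^{\op}\simeq(A^{\op})^{(m)}$.

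Fix $t$ and write $\Lambda=A\otimes\Lambda_t$, where $A:=\bigotimes_{i\ne t}\Lambda_i$. Thus $\Gamma^t=A^{(p_t-2)}$. Let $\nu:=DA\otimes^{\mathbf L}_A-$ be the Serre functor of $\Db(\md\,A)$, and let $Z_a\in\Db(\md\,\Lambda_t)$ be as in Lemma \ref{one}. The next statement is a case of Ladkani's construction \cite[Section 1.2]{La}, and we include its short proof.

\begin{proposition}\label{repl}
Let $Y:=\nu^hA$ for some $h\in\Z$. Then $T:=\bigoplus_{a=0}^{p_t-2}\nu^aY\otimes Z_a$ is tilting in $\Db(\md\,\Lambda)$, and $\End(T)^{\op}\simeq\Gamma^t$.
\end{proposition}

\begin{proof}
Each $\nu^aY$ is tilting, and $\nu^a$ identifies its endomorphism algebra with $E:=\End(Y)\simeq A^{\op}$. By (\ref{kunneth}) and Lemma \ref{one},
$$\Hom(\nu^aY\otimes Z_a,(\nu^bY\otimes Z_b)[m])\simeq
\begin{cases}
\Hom(Y,Y[m])&\text{if }b=a,\\
\Hom(Y,\nu Y[m])\simeq D\Hom(Y[m],Y)&\text{if }b=a+1,\\
0&\text{otherwise.}
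\end{cases}$$
These spaces vanish for $m\ne0$. For $m=0$, the first two are $E$ and $DE$. They are so as $E$-bimodules, because Serre duality is functorial in both variables. Hence $\End(T)\simeq E^{(p_t-2)}$ and $\End(T)^{\op}\simeq\Gamma^t$.

Since $\nu^aY$ generates $\Db(\md\,A)$, the thick subcategory generated by $T$ contains $A\otimes Z_a$ for all $a$. These objects generate $\Db(\md\,\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Rickard's theorem \cite{R1}, a finite dimensional algebra is derived equivalent to $\End(T)^{\op}$ for any tilting complex $T$. So Theorem \ref{cuboid} and Proposition \ref{repl} give
$$\sCM^{\LL}R\simeq\Db(\md\,\Lambda)\simeq\Db(\md\,\Gamma^t).$$

For $n=2$, we use the standard isomorphism $(\kA_r)^{(l)}\simeq\kA_{r(l+1)}(r+1)$. To see it, join $l+1$ copies of the linear quiver end to end. Match the dual of the path from $i$ to $j$ with the path from $j$ in one copy to $i$ in the next. Together with the paths inside the copies, these are exactly the paths of length at most $r$, and the products agree. Thus $\Gamma^1\simeq\kA_m(p_2)$ and $\Gamma^2\simeq\kA_m(p_1)$.
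\end{proof}

The case $n=2$ is the Happel-Seidel symmetry of \cite{HS,KLM,La}.

\begin{remark}
Proposition \ref{repl} also recovers the particular tilting object of \cite[Theorem 6.3]{W}. The Serre functor of $\sCM^{\LL}R$ is $\mathbb S=(\vw)[n-2]$ by \cite[Theorem 4.3]{HIMO}, and this is $(-\vs)[n]$ by the periodicity $(\vc)\simeq[2]$ of \cite{E}. In these terms, the object in question is
$$T^t=\bigoplus_{a=0}^{p_t-2}\mathbb S^aF(DA\otimes J_{p_t-1}).$$
Under $F$, the functor $\mathbb S$ corresponds to $\nu\otimes\nu_t$, where $\nu_t$ is the Serre functor for $\Lambda_t$. The module $J_{p_t-1}$ is the projective cover of $\kk$, so $\nu_tJ_{p_t-1}=J_1=Z_0$. For $a<p_t-2$, the object $\nu_t\kk(-a)$ is the complex $J_{a+2}\twoheadrightarrow J_{a+1}$ in degrees $-1$ and $0$, so $\nu_tZ_a\simeq Z_{a+1}$. Hence $\mathbb ST^t\simeq F(T)$, where $T$ is the object of Proposition \ref{repl} with $h=2$.
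\end{remark}

\section{Examples}\label{s7}

\begin{example}
Let $p_n=4$, $p_{1,n}=3$ and $p_{2,n}=2$. We display a cycle by its terms in one period, starting at position $0$. Then $\phi_{1,3}M=(M^0\to M^1\to M^2)$ and $\phi_{2,0}M=(M^2\to M^3)$. For $j=2$ and $k=0$, the four modules in Lemma \ref{minmax} are
$$\begin{array}{rccccccc}
\psi_{1,2}\phi_{1,3}M:&M^0&\to&M^1&\to&M^2&=&M^2,\\
M:&M^0&\to&M^1&\to&M^2&\to&M^3,\\
P:&M^2&=&M^2&=&M^2&=&M^2,\\
\psi_{2,0}\phi_{2,0}M:&M^2&=&M^2&=&M^2&\to&M^3.
\end{array}$$
In each column, the two outer entries are the two inner entries in some order.
\end{example}

\begin{example}
For the weights $(3,4)$, we have $\Lambda=\kA_2\otimes\kA_3$. The endomorphism algebra of $V_I$ is $\kA_2\otimes\kA_3$ if $2\in I$, and $\kA_2\otimes\kA_3(2)$ if $2\notin I$. Proposition \ref{repl} gives tilting objects with endomorphism algebras $\kA_6(4)$ for $t=1$ and $\kA_6(3)$ for $t=2$.
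\end{example}

\end{document}
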